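\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Subsg}{\operatorname{Sub}_{\rm sg}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\la}{\lambda}
\newcommand{\Hi}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
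\newcommand{\CC}{\mathbf C}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{Step #1.}}

\begin{document}

\title[Representation rigidity and spectral gap]
{Representation rigidity of subgroups and the spectral gap property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a countable group $G$ with the spectral gap property of
Bekka and Kalantar. We show that the weak equivalence class of the quasi-regular
representation $\la_{G/H}$ determines $H$ up to conjugacy among \emph{all}
subgroups of $G$. This was known among self-commensurating subgroups. We then
prove two converses. The spectral gap property is equivalent to rigidity in all
overgroups of $G$ which create no larger intersections of $H$ with its
conjugates. For self-commensurating subgroups satisfying a chain condition, such
as Zariski-closed subgroups of linear groups and quasiconvex subgroups of
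hyperbolic groups, it is equivalent to rigidity in $G$ itself. Under the same
chain condition, we determine when the kernel of the regular representation is
the largest ideal of $C^*_{\la_{G/H}}(G)$. Examples show that, in general,
rigidity does not imply the spectral gap property and does not follow from the
presence of compact operators in $C^*_{\la_{G/H}}(G)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable discrete group and $\Sub(G)$ its set of subgroups. Every
$H\in\Sub(G)$ gives a quasi-regular representation $\la_{G/H}$ of $G$ on
$\ell^2(G/H)$. How much of $H$ can be recovered from the norms
$\|\la_{G/H}(f)\|$ for $f\in\CC[G]$, that is, from the weak equivalence class of
$\la_{G/H}$? The answer may be ``very little'': in a $C^*$-simple group, all
amenable subgroups give the same class. (See \cite{Hume} for recent results on
amenable $G$.) At the other extreme, following \cite{BK}, we call $H$
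\textbf{representation rigid} if every $L\in\Sub(G)$ for which $\la_{G/L}$ is
weakly equivalent to $\la_{G/H}$ is conjugate to $H$.

Bekka and Kalantar \cite{BK} introduced the class $\Subsg(G)$ of subgroups with
the \textbf{spectral gap property}. These are the subgroups $H$ which preserve no
mean on $G/H\setminus\{H\}$. Strongly self-commensurating Kazhdan subgroups belong
to this class. So do non-amenable \textbf{a-normal} subgroups, where a-normal
means that $H\cap gHg^{-1}$ is amenable for all $g\notin H$. For $H\in\Subsg(G)$,
they proved that the $C^*$-algebra $C^*_{\la_{G/H}}(G)$ generated by $\la_{G/H}$
contains the compact operators \cite[Theorem B]{BK}, and that $H$ is rigid
\emph{among self-commensurating subgroups} $L$ \cite[Theorem A]{BK}. The
restriction on $L$ makes $\la_{G/L}$ irreducible, which their argument needs. They
left open whether it can be lifted, even for the two families just mentioned
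\cite[\S\S4.1--4.2]{BK}. Hartman and Kalantar \cite{HK} later treated open
subgroups of locally compact groups, and MacMahon \cite{MacM} found new examples
of subgroups rigid in the restricted sense. To our knowledge, the restriction has
not been removed before. Our first result removes it.

\begin{thmx}\label{ThmA}
Let $G$ be a countable group and $H\in\Subsg(G)$. Then $H$ is representation
rigid: for an arbitrary subgroup $L$ of $G$, the representations $\la_{G/H}$ and
$\la_{G/L}$ are weakly equivalent if and only if $L$ is conjugate to $H$.
\end{thmx}

We prove more. Theorem~\ref{Thm-Local} needs only a spectral gap relative to an
intermediate subgroup $N$, and reduces the weak equivalence problem from $G$ to
$N$. It applies to representations induced from finite dimensional ones, and
settles the ``strong'' form of the questions in \cite{BK}
(Remark~\ref{Rem-Strong}). In Theorem~\ref{Thm-Arbitrary}, both $L$ and the
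representation induced from it are arbitrary.

It is natural to ask next whether the spectral gap property is also necessary.
This property depends only on the intersections of $H$ with its conjugates. Call
a countable group $G'\supset G$ \textbf{conservative over $H$} if, for every
$g'\in G'\setminus H$, there is $g\in G\setminus H$ with
$H\cap g'Hg'^{-1}\subset H\cap gHg^{-1}$. The next result says that the hypothesis
of Theorem~\ref{ThmA}, and of Theorems A and B in \cite{BK}, is the weakest
possible one that passes to such groups.

\begin{thmx}\label{ThmB}
For $H\in\Sub(G)$, the following properties are equivalent:
\begin{itemize}
\item[(i)] $H\in\Subsg(G)$;
\item[(ii)] $H$ is representation rigid in every $G'$ conservative over $H$;
\item[(iii)] in every such $G'$, each self-commensurating subgroup $L$ with
$\la_{G'/L}$ weakly equivalent to $\la_{G'/H}$ is conjugate to $H$;
\item[(iv)] for every such $G'$, the algebra $C^*_{\la_{G'/H}}(G')$ contains a
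non-zero compact operator.
\end{itemize}
\end{thmx}

For many familiar subgroups there is no need to enlarge $G$. Let $\I(H)$ be the
set of intersections of non-empty families of conjugates of $H$. We say that $H$
has \textbf{finite length} if there is a finite bound on the cardinality of chains
in $\I(H)$. Zariski-closed subgroups of linear groups, over any field, and
quasiconvex subgroups of hyperbolic groups have finite length
(Example~\ref{Exa-Length}).

\begin{thmx}\label{ThmC}
Let $H\in\Sub(G)$ be self-commensurating and of finite length. The following
properties are equivalent:
\begin{itemize}
\item[(i)] $H\in\Subsg(G)$;
\item[(ii)] $H$ is representation rigid;
\item[(iii)] $C^*_{\la_{G/H}}(G)$ contains a non-zero compact operator;
\item[(iv)] there is no $g\in G\setminus H$ such that $H\cap gHg^{-1}$ is
co-amenable in $H$.
\end{itemize}
\end{thmx}

The remaining main result of \cite{BK} also becomes an equivalence for subgroups
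of finite length. Say that a representation $\pi$ of $G$ has \textbf{property (L)}
if the regular representation $\la_G$ factors through $C^*_\pi(G)$ and its kernel
there contains every proper ideal. By \cite[Theorem C]{BK}, $\la_{G/H}$ has
property (L) when $H$ preserves a probability measure on a topologically free
$G$-boundary; see \cite{KS} for further developments. We need no boundary adapted
to $H$. As in \cite{Ken}, $H$ is called \textbf{recurrent} if $\{e\}$ is not a
limit of conjugates of $H$ in the Chabauty topology.

\begin{thmx}\label{ThmD}
Let $H\in\Sub(G)$ be of finite length. The following properties are equivalent:
\begin{itemize}
\item[(i)] $G$ is $C^*$-simple and $H$ is not recurrent;
\item[(ii)] $\Ind_H^G\sigma$ has property {\rm (L)} for every representation
$\sigma$ of $H$;
\item[(iii)] $\la_{G/H}$ has property {\rm (L)}.
\end{itemize}
Item {\rm (ii)} also holds for every proper a-normal subgroup $H$ of a
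$C^*$-simple group, whether or not $H$ has finite length.
\end{thmx}

Finally, the chain condition cannot be dropped from Theorem~\ref{ThmC}.

\begin{thmx}\label{ThmE}
There exist countable groups $G_i$ and self-commensurating subgroups
$H_i\subset G_i$, for $i=1,2$, such that $C^*_{\la_{G_i/H_i}}(G_i)$ contains the
compact operators and
\begin{itemize}
\item[(i)] $H_1$ is representation rigid but $H_1\notin\Subsg(G_1)$;
\item[(ii)] $H_2$ is not representation rigid.
\end{itemize}
\end{thmx}

By Item (ii), Theorem~\ref{ThmA} is not a formal consequence of
\cite[Theorem B]{BK}. We do not obtain a criterion for rigidity valid for every
subgroup of a given group. In particular, we do not know whether
(ii)$\Rightarrow$(iii) in Theorem~\ref{ThmC} holds without the chain condition.

The paper is organized as follows. Section~2 fixes notation and records two
lemmas. Section~3 contains Theorem~\ref{ThmA} and its extensions, and Section~4
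the proof of Theorem~\ref{ThmB}. Subgroups of finite length are studied in
Section~5, where Theorem~\ref{ThmC} is proved. Sections~6 and~7 are devoted to
Theorems~\ref{ThmD} and~\ref{ThmE}.

\section{Preliminaries}

\subsection{Weak containment}
Groups are countable and discrete, representations are unitary, and ideals of
$C^*$-algebras are closed and two-sided. We write $\rho\prec\pi$ if the kernel of
$\pi$ in the maximal $C^*$-algebra $C^*(G)$ is contained in that of $\rho$, and
$\rho\sim\pi$ if the two kernels agree. For a subgroup $H$, we regard $C^*(H)$ as
a subalgebra of $C^*(G)$.

We use the following standard facts freely (see \cite{BHV} and \cite{Dix}).
Restriction, induction and tensor products preserve weak containment. A cyclic
representation is weakly contained in $\pi$ if and only if the state defined by a
cyclic unit vector factors through $C^*_\pi(G)$. An irreducible representation
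weakly contained in $\pi_1\oplus\pi_2$ is weakly contained in $\pi_1$ or in
$\pi_2$. Representations induced from amenable subgroups are weakly contained in
$\la_G$.

The commensurator $\Comm_G(H)$ consists of the $g\in G$ such that
$H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$, and $H$ is
\textbf{self-commensurating} if $\Comm_G(H)=H$. By Mackey's criterion
\cite{Mackey}, this happens exactly when $\la_{G/H}$ is irreducible. Subgroups in
$\Subsg(G)$ are self-commensurating, since they have no finite orbit in
$G/H\setminus\{H\}$.

\subsection{Invariant means and induced representations}
A \textbf{mean} on a set $Y$ is a state of $\ell^\infty(Y)$, which we also view as
a finitely additive probability measure. A group $\Gamma$ acting on $Y$ preserves
a mean if and only if $1_\Gamma\prec\ell^2(Y)$ \cite{Eym}. A subgroup $K$ is
\textbf{co-amenable} in $\Gamma$ if this holds for $Y=\Gamma/K$. If $K$ is
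co-amenable in a subgroup $H$ of $G$, then $\la_{G/H}\prec\la_{G/K}$.

A representation $(\theta,\Hi)$ of $\Gamma$ is \textbf{fibred over} the
$\Gamma$-set $Y$ if $\Hi=\bigoplus_{y\in Y}\Hi_y$ with
$\theta(\gamma)\Hi_y=\Hi_{\gamma y}$. For $A\subset Y$, let $P_A$ be the
projection onto $\bigoplus_{y\in A}\Hi_y$. Every state $\varphi$ of $\B(\Hi)$
defines a mean $m_\varphi(A)=\varphi(P_A)$ on $Y$. The basic example is
$\Ind_H^G\pi$, which is fibred over $G/H$. Its fibre over the point $H$, the
\textbf{base fibre}, carries $\pi$.

The first assertion below is essentially Step 1 in the proof of
\cite[Theorem 4.3]{BK}.

\begin{lemma}\label{Lem-Fibred}
Let $\theta$ be a representation of $\Gamma$ fibred over a set $Y$ with no
$\Gamma$-invariant mean. Let $\sigma$ be a non-zero finite dimensional
representation of $\Gamma$. Then $\sigma\not\prec\theta$, and there is
$a\in C^*(\Gamma)$ with $\sigma(a)=1$ and $\theta(a)=0$.
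\end{lemma}

\begin{proof}
Suppose that $\sigma\prec\theta$. Then $1_\Gamma$ is weakly contained in
$u=\theta\otimes\bar\sigma$, which is again fibred over $Y$. Extending states, we
find a state $\varphi$ on all bounded operators with $\varphi(u(\gamma))=1$ for
all $\gamma$. By the Cauchy--Schwarz inequality,
$\varphi(u(\gamma)Tu(\gamma)^*)=\varphi(T)$ for all $T$. So $m_\varphi$ is
invariant, a contradiction.

Next, $\sigma(\ker\theta)$ is an ideal of the finite dimensional algebra
$\sigma(C^*(\Gamma))$. If it were proper, some irreducible constituent of $\sigma$
would vanish on $\ker\theta$, contrary to the first assertion. Hence this ideal
contains $1$.
\end{proof}

\subsection{Limits of conjugates}
We give $\Sub(G)\subset\{0,1\}^G$ the Chabauty topology and write $\C(H)$ for the
conjugacy class of $H$. Item (i) below is \cite[Corollary 3.4]{BK}.

\begin{lemma}\label{Lem-Limit}
Let $H\in\Sub(G)$.
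\begin{itemize}
\item[(i)] If $K\in\overline{\C(H)}$, then $\la_{G/K}\prec\la_{G/H}$.
\item[(ii)] Let $(K_j)_j$ be a family of subgroups, each of which is the limit of
a sequence $g_nHg_n^{-1}$ with pairwise distinct cosets $g_nH$. If
$\la_{G/H}\prec\bigoplus_j\la_{G/K_j}$, then $C^*_{\la_{G/H}}(G)$ contains no
non-zero compact operator.
\end{itemize}
\end{lemma}

\begin{proof}
If $g_nHg_n^{-1}\to K$, the states of $C^*(G)$ defined by
$\delta_{g_nH}\in\ell^2(G/H)$ converge to the state defined by
$\delta_K\in\ell^2(G/K)$. This gives (i). If the cosets are distinct, these
vectors tend weakly to $0$. The limit state then vanishes on the ideal
$J=\{a\mid\la_{G/H}(a)\text{ is compact}\}$, so $\la_{G/K}(J)=0$. In the situation
of (ii), it follows that $\la_{G/H}(J)=0$.
\end{proof}

\section{Rigidity among all subgroups}

\subsection{Relative spectral gap}

\begin{definition}
Let $H\subset N\subset G$ be subgroups. We say that $H$ has a \textbf{spectral gap
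relative to $N$} if $H$ preserves no mean on $G/H\setminus N/H$. Equivalently,
every $H$-invariant mean on $G/H$ gives mass $1$ to $N/H$.
\end{definition}

For $N=H$, this is the spectral gap property. The hypothesis of the next lemma
says that $H$ and $L$ are co-amenable to each other relative to $G$, in the
terminology of \cite{Monod}. Invariant means and equivariant maps were used in
this context in \cite{HK} and \cite{KS}. The point here is that a gap for $H$
alone controls both subgroups.

\begin{lemma}\label{Lem-Means}
Let $H$ have a spectral gap relative to $N$, and let $L\in\Sub(G)$. Assume that
$H$ preserves a mean on $G/L$ and that $L$ preserves a mean on $G/H$. After
replacing $L$ by a conjugate, we have $L\subset N$ and
\begin{itemize}
\item[(i)] $H$ preserves no mean on $G/L\setminus N/L$;
\item[(ii)] $L$ preserves no mean on $G/H\setminus N/H$.
\end{itemize}
\end{lemma}

\begin{proof}
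Let $\mu$ be an $H$-invariant mean on $G/L$ and $\nu$ an $L$-invariant mean on
$G/H$. Then $A\mapsto\int\nu(g^{-1}A)\,d\mu(gL)$ is a well-defined $H$-invariant
mean on $G/H$. Therefore
\begin{equation}\label{Eq-Conv}
\int_{G/L}\nu(g^{-1}N/H)\,d\mu(gL)=1
\end{equation}
for every such pair $(\mu,\nu)$.

Fix one such mean $\nu_0$. The translates of $N/H$ partition $G/H$. By
\eqref{Eq-Conv}, one of them, say $g^{-1}N/H$, has $\nu_0$-mass greater than
$1/2$. It is the only one, so it is $L$-invariant and $gLg^{-1}\subset N$. Replace
$L$ by $gLg^{-1}$ and $\nu_0$ by $g\nu_0$. Now $L\subset N$ and
$\nu_0(N/H)>1/2$, so that $\nu_0(g^{-1}N/H)<1/2$ for all $g\notin N$.

For every $H$-invariant mean $\mu$ on $G/L$, equation \eqref{Eq-Conv} for
$(\mu,\nu_0)$ gives
\[
1\le\mu(N/L)+\tfrac12\bigl(1-\mu(N/L)\bigr).
\]
Thus $\mu(N/L)=1$, which is (i). Finally, for any $L$-invariant $\nu$, the
integrand in \eqref{Eq-Conv} equals $\nu(N/H)$ on $N/L$. Hence $\nu(N/H)=1$, which
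is (ii).
\end{proof}

\begin{lemma}\label{Lem-Descent}
Let $H,L\subset N\subset G$ be subgroups such that $L$ preserves no mean on
$G/H\setminus N/H$. Let $\pi$ be a representation of $H$ and $\sigma$ a finite
dimensional representation of $L$. If $\Ind_L^G\sigma\prec\Ind_H^G\pi$, then
$\Ind_L^N\sigma\prec\Ind_H^N\pi$.
\end{lemma}

\begin{proof}
We have $(\Ind_H^G\pi)|_N=\Ind_H^N\pi\oplus\theta$, with $\theta$ fibred over
$G/H\setminus N/H$. The representation $\rho=\Ind_L^N\sigma$ is contained in
$(\Ind_L^G\sigma)|_N$, so $\rho\prec\Ind_H^N\pi\oplus\theta$. By
Lemma~\ref{Lem-Fibred}, there is $a\in C^*(L)$ with $\sigma(a)=1$ and
$\theta(a)=0$.

Let $b\in C^*(N)$ be in the kernel of $\Ind_H^N\pi$. For $n\in N$, the element
$bna$ is killed by $\Ind_H^N\pi$ and by $\theta$, hence by $\rho$. If $\xi$ lies in
the base fibre of $\rho$, then $\rho(a)\xi=\xi$, so $\rho(b)\rho(n)\xi=0$. The
vectors $\rho(n)\xi$ span a dense subspace. Hence $\rho(b)=0$.
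\end{proof}

Conjugating a pair $(L,\sigma)$ by an element of $G$ does not change
$\Ind_L^G\sigma$ up to equivalence.

\begin{theorem}\label{Thm-Local}
Let $H$ have a spectral gap relative to $N$, and let $L\in\Sub(G)$. Let $\pi$ and
$\sigma$ be non-zero finite dimensional representations of $H$ and $L$. Then
$\Ind_H^G\pi\sim\Ind_L^G\sigma$ if and only if, after conjugating $(L,\sigma)$,
\[
L\subset N\qquad\text{and}\qquad\Ind_H^N\pi\sim\Ind_L^N\sigma .
\]
\end{theorem}

\begin{proof}
The condition is sufficient by induction in stages. Conversely, assume that
$\Ind_H^G\pi\sim\Ind_L^G\sigma$. Then $\pi\prec(\Ind_L^G\sigma)|_H$, so $H$
preserves a mean on $G/L$ by Lemma~\ref{Lem-Fibred}. Symmetrically, $L$ preserves
a mean on $G/H$. Conjugate $L$ as in Lemma~\ref{Lem-Means}, and apply
Lemma~\ref{Lem-Descent} twice, exchanging the roles of $H$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
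Conjugate subgroups give equivalent representations. Conversely, assume that
$\la_{G/L}\sim\la_{G/H}$. By Theorem~\ref{Thm-Local} with $N=H$, we may assume that
$L\subset H$ and $\la_{H/L}\sim1_H$. Then $H$ acts trivially on $H/L$, so $L=H$.
\end{proof}

\subsection{Induced representations}

\begin{corollary}\label{Cor-FD}
Let $H\in\Subsg(G)$ and $L\in\Sub(G)$, and let $\pi,\sigma$ be non-zero finite
dimensional representations of $H,L$. Then $\Ind_H^G\pi\sim\Ind_L^G\sigma$ if and
only if, after conjugating $(L,\sigma)$, the group $L$ is a finite index subgroup
of $H$ and $\Ind_L^H\sigma$ has the same irreducible constituents as $\pi$.
\end{corollary}

\begin{proof}
Take $N=H$ in Theorem~\ref{Thm-Local}. If $\Ind_L^H\sigma\sim\pi$, then
$\Ind_L^H\sigma$ generates a finite dimensional algebra. The translates of the base
fibre then span a finite dimensional space, so $H/L$ is finite. Finite dimensional
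representations are weakly equivalent exactly when they have the same irreducible
constituents.
\end{proof}

\begin{remark}\label{Rem-Strong}
In \cite[Definition 3.7]{BK}, $H$ is called \textbf{strongly representation rigid}
if, for finite dimensional irreducible $\pi$ and $\sigma$, the relation
$\Ind_H^G\pi\sim\Ind_L^G\sigma$ forces $(L,\sigma)$ to be conjugate to $(H,\pi)$.
A proper finite index subgroup of $H\in\Subsg(G)$ is not self-commensurating, so it
is not conjugate to $H$. By Corollary~\ref{Cor-FD}, \emph{$H\in\Subsg(G)$ is
strongly representation rigid if and only if no finite dimensional irreducible
representation of a proper finite index subgroup induces a multiple of an
irreducible representation of $H$}.

This condition holds if $H$ has no proper subgroup of finite index. It fails if $H$
maps onto the symmetric group $S_3$, whose two-dimensional irreducible
representation is induced. For instance, the Kazhdan group
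$H=SL_3(\ZZ)\times S_3$ is malnormal in $H*\ZZ$ and is not strongly representation
rigid there. So the questions in \cite[\S\S4.1--4.2]{BK} have a positive answer for
representation rigidity and a negative one for its strong form.
\end{remark}

We now drop every assumption on $\sigma$.

\begin{theorem}\label{Thm-Arbitrary}
Let $H\in\Subsg(G)$, and let $\pi$ be a finite dimensional irreducible
representation of $H$. Let $\sigma$ be any representation of any $L\in\Sub(G)$ such
that $\Ind_L^G\sigma\sim\Ind_H^G\pi$. After conjugating $(L,\sigma)$, the group
$H_0=H\cap L$ has finite index in $H$, and it has a finite dimensional irreducible
representation $\tau$ such that
\begin{itemize}
\item[(i)] $\Ind_{H_0}^H\tau$ is a multiple of $\pi$;
\item[(ii)] $\Ind_{H_0}^L\tau$ is contained in $\sigma$.
\end{itemize}
In particular, if $\pi=1_H$, then $H\subset L$ and $\sigma$ contains $\la_{L/H}$.
\end{theorem}

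\begin{proof}
Write $(\Ind_H^G\pi)|_H=\pi\oplus\theta$, with $\theta$ fibred over
$G/H\setminus\{H\}$. Choose $a\in C^*(H)$ with $\pi(a)=1$ and $\theta(a)=0$
(Lemma~\ref{Lem-Fibred}). Under $\Ind_H^G\pi$, the element $a$ acts as the
projection onto the base fibre. The representation $\rho=\Ind_L^G\sigma$ has the
same kernel. Hence $q=\rho(a)$ is a non-zero projection commuting with $\rho(H)$,
the group $H$ acts on its range by a multiple of $\pi$, and
\begin{equation}\label{Eq-q}
q\rho(g)q=0\qquad\text{for all }g\in G\setminus H.
\end{equation}
A finite dimensional irreducible subrepresentation of $\rho|_H$ is weakly contained
in $\pi\oplus\theta$ but not in $\theta$, so it is equivalent to $\pi$. Thus the
range of $q$ contains every finite dimensional $H$-invariant subspace.

Let $V\neq0$ be such a subspace and $p$ the projection onto it. The function
$x\mapsto\operatorname{Tr}(P_{\{x\}}p)$ on $G/L$ is non-zero, summable and
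$H$-invariant. So there is a point $x$ with finite $H$-orbit and $P_{\{x\}}V\ne0$.
After conjugating, $x=L$. Then $H_0$ has finite index in $H$, and $P_{\{x\}}V$ is a
finite dimensional $H_0$-invariant subspace of the space of $\sigma$. Let
$W\subset P_{\{x\}}V$ carry an irreducible representation $\tau$ of $H_0$. The
$H$-translates of $W$ span a copy of $\Ind_{H_0}^H\tau$. This copy is finite
dimensional, so it lies in the range of $q$, which gives (i). By \eqref{Eq-q}, we
have $\sigma(l)W\perp W$ for $l\in L\setminus H_0$, which gives (ii). If $\pi=1_H$,
then (i) forces $H_0=H$ and $\tau=1_H$.
\end{proof}

\section{Necessity of the spectral gap property}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
If $G'$ is conservative over $H$, there is an $H$-equivariant map
$G'/H\setminus\{H\}\to G/H\setminus\{H\}$, defined orbit by orbit. Pushing means
forward, we see that $H\in\Subsg(G)$ implies $H\in\Subsg(G')$. So (i) implies (ii)
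and (iii) by Theorem~\ref{ThmA}, and it implies (iv) by \cite[Theorem B]{BK}.

Assume now that $H\notin\Subsg(G)$; in particular $H\ne G$. We construct one group
$G'$ for which (ii), (iii) and (iv) all fail. Let $(M_j)_{j\ge1}$ list the groups
$H\cap gHg^{-1}$ for $g\in G\setminus H$, each of them infinitely often. Our
assumption means that
\begin{equation}\label{Eq-NoGap}
1_H\prec\bigoplus_j\la_{H/M_j}.
\end{equation}
Let $L=H\times\ZZ$, write $\bar h=(h,0)\in L$ for $h\in H$, and set
\[
G'=\bigl\langle\,G*L,\ t_1,t_2,\dots\ \big|\ t_jmt_j^{-1}=\bar m
\ \text{ for }j\ge1,\ m\in M_j\,\bigr\rangle .
\]
This is the fundamental group of a graph of groups with two vertices, labelled $G$
and $L$. They are joined by one edge with trivial group and, for each $j$, by an
edge with group $M_j$. Let $v$ and $w$ be the vertices of the Bass--Serre tree
\cite{Serre} with stabilizers $G$ and $L$.

\step{1} $G'$ is conservative over $H$.

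Let $g'\in G'\setminus G$. The group $H\cap g'Hg'^{-1}$ fixes $v$ and $g'v\ne v$,
hence an edge at $v$. So it is contained in $gM_jg^{-1}$ for some $g\in G$ and some
$j$. The latter group fixes two distinct points of $G/H$, and one of them differs
from $H$.

\step{2} $L$ is self-commensurating in $G'$ and is not conjugate to $H$.

The stabilizer of an edge at $w$ lies in $H\times\{0\}$. So the stabilizer of any
vertex other than $w$ meets $L$ in a subgroup of infinite index. Apply this to the
vertices $g'w$ for $g'\notin L$, and to the vertices $g'v$ for $g'\in G'$.

\step{3} Let $M$ be one of the groups in the list. As $j\to\infty$ along the
indices with $M_j=M$, we have $t_j^{-1}Lt_j\to M$ and $t_jHt_j^{-1}\to\bar M$.

Let $G'_j$ be generated by $G*L$ and the $t_i$ with $i\neq j$. Then $G'$ is an HNN
extension of $G'_j$ with stable letter $t_j$. By Britton's lemma,
$t_j^{-1}Lt_j\cap G'_j=M_j$ and $t_jHt_j^{-1}\cap G'_j=\bar M_j$. Every element of
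$G'$ lies in $G'_j$ for all large $j$, and the claim follows.

\step{4} We have $\la_{G'/H}\sim\la_{G'/L}$, and $C^*_{\la_{G'/H}}(G')$ contains no
non-zero compact operator.

The groups $M_j$ and $\bar M_j$ are conjugate in $G'$. So, by Step 3 and
Lemma~\ref{Lem-Limit}.i, the representation $\Theta=\bigoplus_j\la_{G'/M_j}$ is
weakly contained in both $\la_{G'/H}$ and $\la_{G'/L}$. Inducing \eqref{Eq-NoGap}
gives $\la_{G'/H}\prec\Theta$. Since $\ZZ$ is amenable, \eqref{Eq-NoGap} also gives
\[
1_L\prec\la_{L/(H\times\{0\})}\prec\bigoplus_j\la_{L/\bar M_j},
\]
and hence $\la_{G'/L}\prec\Theta$. This proves the weak equivalence. The cosets
$t_jH$ are pairwise distinct, so Lemma~\ref{Lem-Limit}.ii gives the second
assertion.
\end{proof}

\section{Subgroups of finite length}

For a group $\Gamma$ acting on a set $Y$, we write $\Gamma_B$ for the pointwise
stabilizer of a subset or tuple $B$, and $Y^S$ for the fixed point set of
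$S\subset\Gamma$. Thus $\I(H)$ consists of the groups $G_B$ with
$\emptyset\ne B\subset G/H$.

\begin{example}\label{Exa-Length}
(i) Let $G\subset GL_n(k)$ for a field $k$, and let $H=G\cap\mathbf H$ for an
algebraic subgroup $\mathbf H$. By Chevalley's theorem \cite[Theorem 5.1]{Borel},
$\mathbf H$ is the stabilizer of a line in a finite dimensional representation $V$
of $GL_n$. Each $S\in\I(H)$ consists of the elements of $G$ which preserve every
line of some family. So $S$ is the preimage in $G$ of the linear span of its image
in $\operatorname{End}(V)$. Chains in $\I(H)$ therefore have at most $(\dim V)^2$
members.

(ii) Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$. By \cite{GMRS},
$H$ has finite height: there is $h$ such that every infinite subgroup of $G$ fixes
at most $h$ points of $G/H$. A member of $\I(H)$ is determined by its fixed point
set, so a chain in $\I(H)$ has at most $h$ infinite members. Finite subgroups of
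$G$ have bounded order. Hence $H$ has finite length.
\end{example}

\subsection{Invariant means and chain conditions}
The next lemma is a form of a result of Dani \cite{Dani}; see also \cite[\S6]{TD}.
We include a proof.

\begin{lemma}\label{Lem-Dani}
Let $\Gamma$ act on $Y$ with an invariant mean $m$. Assume that the groups
$\Gamma_B$, for $B\subset Y$, contain no infinite chain. Then there is a non-empty
invariant subset $B\subset Y$ such that $\Gamma/\Gamma_B$ is amenable.
\end{lemma}

\begin{proof}
Among the groups $\Gamma_A$ with $m(A)=1$, choose a maximal one $M$. The
intersection of two sets of mass $1$ has mass $1$. So $M$ is the largest of these
groups, and it is therefore normal. The set $B=Y^M$ is invariant, $m(B)=1$, and
$\Gamma_B=M$.

Let $\Omega$ be the set of finite tuples $b$ of points of $B$ with $\Gamma_b=M$;
the empty tuple is allowed and has stabilizer $\Gamma$. If $b$ is a tuple in $B$
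which is not in $\Omega$, then $Y_b=B\setminus Y^{\Gamma_b}$ has positive mass, by
maximality of $M$. Define means $T_b$ on $\Omega$ by
\[
T_b=\delta_b\quad\text{if }b\in\Omega,\qquad
T_b=\frac1{m(Y_b)}\int_{Y_b}T_{(b,y)}\,dm(y)\quad\text{otherwise}.
\]
The recursion is well founded, because $\Gamma_{(b,y)}\subsetneq\Gamma_b$ for
$y\in Y_b$. By the same induction, $T_{\gamma b}=\gamma T_b$ for
$\gamma\in\Gamma$. Hence $T_\emptyset$ is an invariant mean on $\Omega$. Since
$\Gamma/M$ acts freely on $\Omega$, it is amenable.
\end{proof}

Let $H$ have finite length. The members of $\I(H)$ which are normal subgroups of
$H$ with amenable quotient include $H$, and they are stable under finite
intersections. So there is a smallest one. We denote it by $M(H)$, and its
normalizer in $G$ by $N(H)$.

\begin{proposition}\label{Pro-Structure}
Let $H$ have finite length, and set $M=M(H)$ and $N=N(H)$. Then $(G/H)^M=N/H$, and
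$H$ has a spectral gap relative to $N$. Moreover, the following are equivalent:
$H\in\Subsg(G)$; $N=H$; there is no $g\in G\setminus H$ with $H\cap gHg^{-1}$
co-amenable in $H$.
\end{proposition}

\begin{proof}
Lemma~\ref{Lem-Dani} and the minimality of $M$ give the following fact.
\begin{itemize}
\item[($*$)] If an $H$-set has an invariant mean and all its point stabilizers
belong to $\I(H)$, then it contains a point fixed by $M$.
\end{itemize}
Clearly $N/H\subset(G/H)^M$. Conversely, suppose that $M\subset gHg^{-1}$, and let
$S=M\cap gMg^{-1}\in\I(H)$. Then $S$ is normal in $M$, and $M/S$ embeds in the
amenable group $gHg^{-1}/gMg^{-1}$. So $S$ is co-amenable in $M$, hence in $H$. By
($*$) applied to $H/S$, and since $M$ is normal in $H$, we get $M\subset S$. Thus
$M\subset gMg^{-1}$. The groups $g^nMg^{-n}$ form a chain in $\I(H)$, so
$M=gMg^{-1}$ and $g\in N$. This proves that $(G/H)^M=N/H$. Applying ($*$) to
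$G/H\setminus N/H$ gives the relative spectral gap.

In particular, $N=H$ implies $H\in\Subsg(G)$. If $H\in\Subsg(G)$, then no $H$-orbit
in $G/H\setminus\{H\}$ has an invariant mean, which is the third property. Finally,
if $g\in N\setminus H$, then $H\cap gHg^{-1}$ contains $M$, so it is co-amenable in
$H$.
\end{proof}

\begin{lemma}\label{Lem-Closure}
Let $H$ have finite length, and let $(H_n)_n$ be a sequence in $\C(H)$ converging
to $K$. Then $K\subset H_n$ for all large $n$. Moreover, $\overline{\C(H)}$ is
countable.
\end{lemma}

\begin{proof}
For a finite subset $F\subset K$, let $S_F\in\I(H)$ be the intersection of all
conjugates of $H$ containing $F$; these include $H_n$ for large $n$. The group
$S_F$ increases with $F$, so it attains a largest value at some $F_0$. Then
$K\subset S_{F_0}\subset H_n$ for large $n$. Passing to the limit gives
$K=S_{F_0}$. There are only countably many finite sets $F_0\subset G$.
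\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Items (i) and (iv) are equivalent by Proposition~\ref{Pro-Structure}. Item (i)
implies (ii) and (iii), by Theorem~\ref{ThmA} and \cite[Theorem B]{BK}.

Assume that (i) fails, so that $N=N(H)\ne H$. Since $H$ is self-commensurating,
$N/H$ is infinite and $H$ is its own normalizer. Choose $g_n\in N$ with distinct
cosets $g_nH$ such that the groups $H_n=g_nHg_n^{-1}$ converge to some $K$. The
$H_n$ are distinct and contain $M=M(H)$. By Lemma~\ref{Lem-Closure}, there is $n$
with $M\subset K\subsetneq H_n$.

As $H_n/M$ is amenable, $K$ is co-amenable in $H_n$. Hence
$\la_{G/H}\prec\la_{G/K}$. Lemma~\ref{Lem-Limit} now shows that
$\la_{G/H}\sim\la_{G/K}$ and that (iii) fails. If $K$ were conjugate to $H$, then
$H_n$ would properly contain one of its own conjugates, and iterating would give an
infinite chain in $\I(H)$. So (ii) fails as well.
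\end{proof}

\subsection{Examples}

\begin{corollary}\label{Cor-Hyp}
Let $H$ be a non-amenable quasiconvex subgroup of a hyperbolic group $G$, and let
$C=\Comm_G(H)$. Then $C\in\Subsg(G)$. A subgroup $L$ of $G$ satisfies
$\la_{G/L}\sim\la_{G/H}$ if and only if it is conjugate to a finite index subgroup
$L'$ of $C$ such that $\la_{C/L'}$ and $\la_{C/H}$ have the same irreducible
constituents.
\end{corollary}

\begin{proof}
An infinite quasiconvex subgroup has finite index in its commensurator
\cite{KapShort}. So $C$ is quasiconvex and self-commensurating. The group $M(C)$ is
infinite, because $C$ is not amenable. By Example~\ref{Exa-Length}.ii, its fixed
point set $N(C)/C$ is finite. Hence $N(C)=C$ and $C\in\Subsg(G)$. Now apply
Corollary~\ref{Cor-FD} to $C$, with $\pi=\la_{C/H}$ and $\sigma=1_L$.
\end{proof}

A proper amenable subgroup never has the spectral gap property. So, by
Theorem~\ref{ThmC} and Corollary~\ref{Cor-Hyp}, a proper self-commensurating
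quasiconvex subgroup of a hyperbolic group is representation rigid if and only if
it is non-amenable.

\begin{example}
Let $G=SL_n(\ZZ)$ with $n\ge3$. Let $C\cong GL_{n-1}(\ZZ)$ be the stabilizer of the
line $\QQ e_1$ and of the hyperplane spanned by $e_2,\dots,e_n$. The group
$M(C)\cap SL_{n-1}(\ZZ)$ is non-amenable and normal in $SL_{n-1}(\ZZ)$, hence
Zariski-dense in $SL_{n-1}$. It therefore preserves only one line and only one
hyperplane. So $N(C)=C$ and $C\in\Subsg(G)$. The subgroup $H=SL_{n-1}(\ZZ)$ has
index $2$ in $C$, so it is not in $\Subsg(G)$. Nevertheless, $H$ is representation
rigid by Corollary~\ref{Cor-FD}. Indeed, if $L\subset C$ and
$\la_{C/L}\sim\la_{C/H}$, then $H$ acts trivially on $C/L$ and $L\ne C$, so $L=H$.
\end{example}

\section{The largest ideal}

A representation $\pi$ has property (L) if and only if $\la_G\prec\rho$ for every
non-zero $\rho\prec\pi$. We use the following theorem of Haagerup
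\cite[Theorem 4.5]{Haa}; see also \cite{Ken}, and Step 3 in the proof of
\cite[Theorem 7.2]{BK}. \emph{If $G$ is $C^*$-simple, then the canonical trace lies
in the weak* closure of the $G$-orbit of every state of $C^*_{\la_G}(G)$.}

For a mean $m$ on $X$, define a mean $m^{d}$ on $X^d$ by $m^1=m$ and
\[
m^{d+1}(A)=\int_{X^d} m(\{y\mid(x,y)\in A\})\,dm^d(x).
\]

\begin{proposition}\label{Pro-Power}
Let $G$ be $C^*$-simple, and let $(\pi,\Hi)$ be a representation fibred over a
$G$-set $X$. Let $d\ge1$, and let $\Omega\subset X^d$ be the set of tuples with
amenable stabilizer. Assume that the weak* closure of the orbit of every mean on $X$
contains a mean $m$ with $m^d(\Omega)=1$. Then $\pi$ has property {\rm (L)}.
\end{proposition}

\begin{proof}
Let $0\neq\rho\prec\pi$. Consider the states of $\B(\Hi)$ whose restriction to
$C^*_\pi(G)$ factors through $C^*_\rho(G)$. They form a non-empty compact
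$G$-invariant set, on which $\varphi\mapsto m_\varphi$ is continuous and
equivariant. So there is such a state $\varphi$ with $m_\varphi^d(\Omega)=1$. Put
$f(g)=\varphi(\pi(g))$.

For a Hilbert space $\mathcal K$, let
$E\colon\B(\mathcal K\otimes\Hi)\to\B(\mathcal K)$ be the unital positive map given
by
\[
\langle E(T)\xi,\eta\rangle=\varphi(V_\eta^*TV_\xi),
\qquad\text{where }V_\xi\zeta=\xi\otimes\zeta .
\]
Define states $\varphi_k$ of $\B(\Hi^{\otimes k})$ by $\varphi_1=\varphi$ and
$\varphi_{k+1}=\varphi_k\circ E$. We have $E(S\otimes T)=\varphi(T)S$. For
$A\subset X^k\times X$, the operator $E(P_A)$ is multiplication by
$x\mapsto m_\varphi(\{y\mid(x,y)\in A\})$. By induction,
\[
\varphi_d(\pi(g)^{\otimes d})=f(g)^d\qquad\text{and}\qquad
\varphi_d(P_\Omega)=m_\varphi^d(\Omega)=1 .
\]
So $f^d$ defines a state of the $C^*$-algebra generated by the part of
$\pi^{\otimes d}$ lying over $\Omega$. This part is a direct sum of representations
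induced from amenable subgroups. Hence $f^d$ defines a state of $C^*_{\la_G}(G)$.

By Haagerup's theorem, there are $g_n\in G$ with $f(g_ngg_n^{-1})^d\to0$ for all
$g\ne e$. Then $f(g_ngg_n^{-1})\to0$ for all $g\ne e$. Thus the canonical trace is a
limit of states of $C^*_\rho(G)$, and $\la_G\prec\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Set $X=G/H$ and $\X=\overline{\C(H)}$. For $H$ of finite length, $\X$ is a countable
compact space by Lemma~\ref{Lem-Closure}. The implication (ii)$\Rightarrow$(iii) is
trivial.

\step{1} (i) implies (ii).

Every $K\in\X$ is contained in a conjugate of $H$, so $\{e\}\in\overline{\C(K)}$.
Hence the point $\{e\}$ is the only minimal closed invariant subset of $\X$. Taking
projections, we see that the point $(\{e\},\dots,\{e\})$ is the only one in $\X^r$.
So any finitely many points of $\X$ can be moved simultaneously towards $\{e\}$. A
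probability measure on $\X$ is atomic, so its orbit closure contains the Dirac
measure at $\{e\}$.

Let $m_0$ be a mean on $X$. Through the map $x\mapsto G_x$, it defines a probability
measure on $\X$, and this measure depends continuously and equivariantly on $m_0$.
By compactness, the orbit closure of $m_0$ contains a mean $m$ with $m(X^g)=0$ for
all $g\ne e$.

If a tuple $b$ has $G_b\neq\{e\}$, then $G_{(b,y)}\subsetneq G_b$ for all $y$ in a
set of $m$-mass $1$. So $m^d$ gives mass $1$ to the set of tuples
$(x_1,\dots,x_d)$ for which the sequence
$G_{x_1}\supset G_{(x_1,x_2)}\supset\cdots$ decreases strictly as long as it is
non-trivial. Take $d$ larger than the cardinality of every chain in $\I(H)$. Then
these tuples have trivial stabilizer, and Proposition~\ref{Pro-Power} applies to
$\Ind_H^G\sigma$.

\step{2} (iii) implies (i).

The algebra $C^*_{\la_G}(G)$ is the quotient by a maximal ideal, so $G$ is
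$C^*$-simple. In particular, $G$ is ICC (its non-trivial conjugacy classes are
infinite), and so are its finite index subgroups. A minimal subset of $\X$ is
countable, so it has an isolated point and is a finite conjugacy class
$\{K_1,\dots,K_r\}$. By Lemma~\ref{Lem-Limit}.i and (iii), we have
$\la_G\prec\la_{G/K_1}$. It suffices to show that $K_1=\{e\}$.

Assume not. The $K_i$ are then infinite, because $G$ is ICC. Let $G_0$ be a finite
index subgroup of $G$ normalizing every $K_i$. Let $J_i\ne0$ be the ideal of
$\CC[G_0]$ generated by the elements $1-k$ with $k\in K_i\cap G_0$. Each
$G_0$-orbit in $G/K_1$ is fixed pointwise by some $K_i$. Hence $J_1\cdots J_r$ acts
as zero on $\ell^2(G/K_1)$. On the other hand, the von Neumann algebra of $G_0$ is a
factor, so $\CC[G_0]$ is a prime ring and $J_1\cdots J_r\ne0$. Since $\la_G$ is
faithful on $\CC[G]$, this contradicts $\la_G\prec\la_{G/K_1}$.

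\step{3} Item (ii) holds if $G$ is $C^*$-simple and $H\ne G$ is a-normal.

The set $X$ is infinite, for otherwise $G$ would be a non-trivial amenable group.
Let $m_0$ be a mean on $X$, let $F\subset X$ be finite, and let $\varepsilon>0$.
The set $D$ of points of $m_0$-mass at least $\varepsilon$ is finite. By Neumann's
lemma, there is $g\in G$ with $gD\cap F=\emptyset$. It follows that the orbit
closure of $m_0$ contains a mean $m$ vanishing on finite sets. Then $m^2$ gives mass
$1$ to the pairs of distinct points, and these have amenable stabilizers. Apply
Proposition~\ref{Pro-Power} with $d=2$.
\end{proof}

\section{Two examples}

\subsection{A rigid subgroup without spectral gap}
The presence of compact operators gives rigidity up to finite index.

\begin{proposition}\label{Pro-Compact}
Let $H$ be self-commensurating, and assume that $C^*_{\la_{G/H}}(G)$ contains a
non-zero compact operator. If $\la_{G/L}\sim\la_{G/H}$, then $L$ is conjugate to a
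finite index subgroup of $H$.
\end{proposition}

\begin{proof}
Since $\la_{G/H}$ is irreducible, its $C^*$-algebra contains all compact operators
\cite[4.1.10]{Dix}. Let $a\in C^*(G)$ be mapped to the projection onto
$\CC\delta_H$. Then $q=\la_{G/L}(a)$ is a non-zero projection. It satisfies
$\la_{G/L}(h)q=q$ for $h\in H$, and $q\la_{G/L}(g)q=0$ for $g\notin H$. For a unit
vector $\xi$ in its range, $T\delta_{gH}=\la_{G/L}(g)\xi$ defines an isometric
intertwiner $T\colon\ell^2(G/H)\to\ell^2(G/L)$.

After conjugating $L$, we may assume that $\xi(L)\ne0$. The vector $\xi$ is
$H$-invariant, so $[H:H\cap L]<\infty$. The vector $T^*\delta_L$ is $L$-invariant
and does not vanish at $H$, so $[L:H\cap L]<\infty$. Hence
$L\subset\Comm_G(H)=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmE}.i]
Let $G$ be the group of even finitely supported permutations of $\NN$, and let $H$
be a point stabilizer. As $H$ is transitive on the remaining points, it is
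self-commensurating. As $H$ is amenable, $H\notin\Subsg(G)$. For $g\ne e$, the
operator $1-\la_{G/H}(g)$ is non-zero and of finite rank. Finally, $H$ is infinite
and simple, so it has no proper subgroup of finite index. By
Proposition~\ref{Pro-Compact}, $H$ is representation rigid.
\end{proof}

\subsection{Compact operators without rigidity}
We now show that the finite index in Proposition~\ref{Pro-Compact} cannot be
removed.

\begin{proof}[Proof of Theorem~\ref{ThmE}.ii]
Let $\NN=\{1,2,\dots\}$, and let $S$ be its group of finitely supported
permutations. Let $A=\bigoplus_{\NN}\ZZ/2\ZZ$, with basis $(e_i)_i$, and let
$P=A\rtimes S$. We use three transitive $P$-sets:
\begin{itemize}
\item $U=\NN$, on which $A$ acts trivially;
\item $\widetilde U=\NN\times\ZZ/2\ZZ$, with $s(i,\epsilon)=(s(i),\epsilon)$ and
$a(i,\epsilon)=(i,\epsilon+a_i)$;
\item $V=P/S=A$.
\end{itemize}
We have $\ell^2(\widetilde U)=\ell^2(U)\oplus\kappa$, where $\kappa$ acts on an
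orthonormal basis $(f_i)_i$ by $sf_i=f_{s(i)}$ and $af_i=(-1)^{a_i}f_i$.

\step{1} We have $\kappa\prec\ell^2(V)$. Moreover, there is $z\in\CC[P]$ which acts
as zero on $\ell^2(V)$ and as a rank one projection on $\ell^2(U)$.

Let $A_n=\langle e_1,\dots,e_n\rangle$. The vectors
$2^{-n/2}\sum_{v\in A_n}(-1)^{v_i}\delta_v$, for $1\le i\le n$, are orthonormal in
$\ell^2(V)$. The group $A_n\rtimes S_n$ acts on them by the same formulas as on
$f_1,\dots,f_n$. Letting $n\to\infty$ gives $\kappa\prec\ell^2(V)$.

Let $s_0$ be the transposition $(1\,2)$ and $z=\frac18(1-s_0)(1+e_1)(1+e_2)$. On
$\ell^2(V)$, the range of $(1+e_1)(1+e_2)$ consists of functions which do not depend
on the first two coordinates, so $z$ acts as zero. On $\ell^2(U)$, it acts as the
projection onto $\CC(\delta_1-\delta_2)$.

\step{2} Construction of $G$, $H$ and $L$.

Let $F$ be the free group on $t_1,t_2,\dots$. Set $G=P*F$ and
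$G_n=P*\langle t_1,\dots,t_n\rangle$, with $G_0=P$. Suppose that $Z$ is a $G_n$-set
or a $G$-set with a distinguished $P$-fixed point $o$, and that $W$ is a $P$-set. We
write $Z[W]$ for $Z\times W$ with the action
\[
t_i(y,w)=(t_iy,w),\qquad p(o,w)=(o,pw),\qquad p(y,w)=(py,w)\ \text{ if }y\ne o,
\]
where $p\in P$.

Define $G_n$-sets $Z_n\ni o$ as follows. Let $Z_0=\{o\}$. Let
$Z_{n+1}=Z_n\sqcup Z_n[V]$ as a $G_n$-set, and let $t_{n+1}$ act on this countable
set by any permutation with a single orbit. The union $Z=\bigcup_nZ_n$ is a $G$-set
on which $F$ is transitive. By induction, every $P$-orbit in $Z\setminus\{o\}$ is a
copy of $V$.

The $G$-sets $Z[U]$, $Z[\widetilde U]$ and $Z[V]$ are transitive. Let $H$, $L$ and
$K$ be the stabilizers of their respective points $(o,1)$, $(o,(1,0))$ and $(o,0)$.
Then $L$ has index $2$ in $H$.

\step{3} $C^*_{\la_{G/H}}(G)$ contains the compact operators, and $H$ is
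self-commensurating.

All $P$-orbits in $Z[U]$ other than $\{o\}\times U$ are copies of $V$. By Step 1,
$\la_{G/H}(z)$ is the projection onto the line spanned by
$\eta=\delta_{(o,1)}-\delta_{(o,2)}$. The translates of $\eta$ include all the
vectors $\delta_{(y,i)}-\delta_{(y,j)}$ with $i\ne j$. These span a dense subspace,
since $U$ is infinite. So $C^*_{\la_{G/H}}(G)$ contains all compact operators. In
particular, $\la_{G/H}$ is irreducible, and Mackey's criterion applies.

\step{4} We have $\la_{G/L}\sim\la_{G/H}$.

The formulas of Step 2 have the form $g(y,w)=(gy,c(g,y)w)$, for a cocycle
$c\colon G\times Z\to P$ which does not depend on $W$. Let $G_o$ be the stabilizer of
$o\in Z$, and let $c_o\colon G_o\to P$ be the homomorphism $g\mapsto c(g,o)$. Then
$\ell^2(Z[W])=\Ind_{G_o}^G(\ell^2(W)\circ c_o)$. By Step 1, it follows that
\[
\la_{G/L}=\la_{G/H}\oplus\Ind_{G_o}^G(\kappa\circ c_o)\qquad\text{and}\qquad
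\Ind_{G_o}^G(\kappa\circ c_o)\prec\la_{G/K}.
\]
It remains to check that $\la_{G/K}\prec\la_{G/H}$.

The set $Z_n[V]$ is a $G_n$-invariant subset of $Z[V]$ containing $(o,0)$. By
construction, it is also a $G_n$-invariant subset of $Z$ not containing $o$. So
$y\mapsto(y,1)$ embeds it $G_n$-equivariantly in $Z[U]$. Hence some conjugate $H_n$
of $H$ satisfies $H_n\cap G_n=K\cap G_n$. Thus $H_n\to K$, and
Lemma~\ref{Lem-Limit}.i applies.

\medskip
Finally, $L$ is not self-commensurating, so it is not conjugate to $H$. Therefore
$H$ is not representation rigid.
\end{proof}

\end{document}
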